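# An elementary proof that the nerve of a complicial Gray-category is a weak complicial set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Verity proved that the coherent nerve of a category enriched in weak complicial sets is a weak complicial set, and that local complicial fibrations induce inner complicial fibrations. We prove both statements without the homotopy theory of weak complicial sets. The inner horns are filled from the definitions, by splitting repeated letters in words. The outer horns need in addition two classical facts about Kan complexes.

## 1. The theorem and what is new

A *stratified set* is a simplicial set with a set of *thin* simplices, containing all degenerate simplices and no vertices. Stratified maps preserve thinness. Simplicial subsets carry the induced stratification. A simplex of a cartesian product is thin when both components are thin.

A face of an $n$-simplex is *$k$-admissible* if it contains the vertices $\{k-1,k,k+1\}\cap[n]$. An $n$-simplex, or a horn of shape $\Lambda^k[n]$, is *$k$-complicial* if all its $k$-admissible faces are thin. A *weak complicial set* is a stratified set satisfying the following for $0\le k\le n$.

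* **(H)** For $n\ge1$, every $k$-complicial horn has a thin filler.
* **(T)** For $n\ge2$, if an $n$-simplex $y$ is $k$-complicial and all its facets other than $d_ky$ are thin, then $d_ky$ is thin.

A *complicial fibration* is a stratified map with the corresponding right lifting properties. An *inner* complicial fibration need only have them for $0<k<n$. The lifting property corresponding to (T) is automatic when the domain satisfies (T).

A *Gray-category* is a category enriched in weak complicial sets under the cartesian product. In particular, composites of thin simplices are thin. Its nerve is recalled in §4.

**Theorem (Verity [V2]).** *The nerve $N\mathcal G$ of a Gray-category $\mathcal G$ is a weak complicial set. If an enriched functor $f:\mathcal G\to\mathcal H$ of Gray-categories is a complicial fibration on each hom, then $Nf$ is an inner complicial fibration.*

### Previous work

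Cordier and Porter [CP] proved that the coherent nerve of a category enriched in Kan complexes is a quasi-category. Lurie proves an analogue for categories enriched in quasi-categories [Ker, Theorem 5.4.8.1].

The only proof of the full theorem that I know is Verity's. He reduces inner horns to open boxes in cubes, reduces these to dimensions two and three, and treats those cases by hand. This uses the complicial model structure, the pushout-product theorem for the Gray pre-tensor, and the comparison of the pre-tensor with the lax Gray tensor. For outer horns he invokes a further theorem [V1, §4], which rests on joins and décalage.

Open boxes were later studied by Campion, Kapulkin and Maehara [CKM] and by Doherty, Kapulkin and Maehara [DKM], in proving that triangulation of marked cubical sets is left Quillen. That work offers a second route to the box-filling step, and I borrow from it. The thinness criterion (1) below is in [CKM]. Linearizations, the criterion of Lemma 2, and the strategy of splitting repeated letters while saving a short chain of simplices for last go back to [DKM, §3].

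### What is new

The contribution is a short and complete proof, resting on three simplifications.

1. One condition, having a *defect*, cuts out a subcomplex containing all but $2k$ of the nondegenerate simplices of the cube. Splitting at the first defect fills this subcomplex. The same rule treats the interior and the missing face, in every dimension and direction.
2. The thinness criterion follows from a one-step distance estimate and is applied directly to the partly constructed filler. We never enlarge the stratification of the box, pass to a reflection, or use two-out-of-three for weak equivalences.
3. The same criterion turns an outer horn into an ordinary homotopy. The familiar argument for Kan-enriched categories (compare [HTT, Proposition 2.4.1.10]) then replaces Verity's outer horn theorem.

No result of [V1], [V2], [CKM] or [DKM] is assumed. Beyond the definitions we use two classical facts [GZ, Chapter IV; GJ, Chapters I–II], and only in §5.

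* **(K1)** A simplicial map is a Kan fibration if it has the right lifting property against all inclusions $\partial\Delta[q]\times\Delta[1]\cup\Delta[q]\times\{\epsilon\}\subset\Delta[q]\times\Delta[1]$, with $q\ge0$ and $\epsilon=0,1$.
* **(K2)** A map between Kan fibrations of Kan complexes that is a homotopy equivalence on total spaces and on bases is a homotopy equivalence on each fibre.

## 2. Simplices of the cube as words

Let $Q=\Delta[1]^{\otimes d}$ be the lax Gray cube. Its underlying simplicial set is $\Delta[1]^d$. Write an $m$-simplex as a word $x=x(1)\cdots x(d)$ in the letters $0,\dots,m+1$, where $x(i)$ counts the vertices whose $i$th coordinate is $0$. Call position $i$

* *on* if $x(i)=0$, so that the coordinate is constantly $1$;
* *off* if $x(i)=m+1$, so that the coordinate is constantly $0$;
* *free* otherwise.

The face operator $d_t$ lowers by one every letter greater than $t$. Every simplicial operator acts by a weakly increasing substitution of letters, and keeps on positions on and off positions off. A word is nondegenerate exactly when each of $1,\dots,m$ occurs.

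A *transversal* of $x$ is a set of positions $T=\{i_1<\dots<i_m\}$ with $x(i_t)=t$ for all $t$. Then

$$x\text{ is thin in }Q\iff x\text{ has no transversal.}\tag{1}$$

Indeed, by definition an $m$-simplex $(u,v)$ of $X\otimes Y$ is non-thin exactly when, for some $p$, the front $p$-face of $u$ and the back $(m-p)$-face of $v$ are both non-thin. For cubes this says, inductively, that $u$ contains $1,\dots,p$ and $v$ contains $p+1,\dots,m$ as subsequences. The case of $\Delta[1]$ is immediate.

A word is *linear* if its free positions form a transversal. Each cubical face has one linear word of its own dimension. For the whole cube this is $\iota=12\cdots d$.

A transversal $T$ of $x$ determines a linear $m$-simplex $x_T$, called a *linearization* of $x$. It agrees with $x$ on $T$, and for $i\notin T$,

$$x_T(i)=\begin{cases}0&\text{if }x(i)\le|\{h\in T:h<i\}|,\\ m+1&\text{otherwise.}\end{cases}$$

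Positions that are on or off in $x$ remain so in $x_T$.

Suppose that a letter $t\in\{1,\dots,m\}$ is repeated in $x$, and let $j$ be its leftmost position. The *splitting* of $x$ at $j$ is the $(m+1)$-simplex $y$ obtained by adding one to $x(j)$ and to every letter greater than $t$. Clearly $d_ty=x$, the two words have the same on and off positions, and

$$x(h)\ge x(i)\iff y(h)\ge y(i)\qquad\text{for }h<i.\tag{2}$$

**Lemma 1.** *The splitting $y$ is $t$-complicial. If $z$ is $d_{t-1}y$ or $d_{t+1}y$, then every transversal $T$ of $z$ is a transversal of $x$, and*

$$z_T=x_T,\qquad \|z-x_T\|<\|x-x_T\|,$$

*where $\|\cdot\|$ is the $\ell^1$ norm on $\mathbb Z^d$.*

*Proof.* In $y$, the only letter $t+1$ lies to the left of every letter $t$. A face retaining the vertices $t-1,t,t+1$ retains this pattern for two consecutive free letters, so it has no transversal.

The word $d_{t-1}y$ is $x$ with every $t$ except the first lowered to $t-1$. A transversal $T$ of it contains $j$, so it cannot use the lowered letters, which lie to the right of $j$. Each lowered position has at least $t$ elements of $T$ to its left, so both linearizations give it the letter $0$.

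The word $d_{t+1}y$ is $x$ with the first $t$ raised to $t+1$. A transversal $T$ of it takes its letter $t$ from the right of $j$, so it cannot use $j$. Fewer than $t$ elements of $T$ lie to the left of $j$, so both linearizations give $j$ the letter $m+1$.

In both cases the changed letters lie outside $T$ and have moved towards their values in $x_T$. ∎

**Lemma 2.** *Let $K\subseteq Q$ be a simplicial subset closed under splitting, and let $g:K\to A$ be a stratified map to a weak complicial set. If all linearizations of $x\in K$ lie in $K$ and have thin images, then $g(x)$ is thin.*

*Proof.* Induct on $\sum_T\|x-x_T\|$, summed over the transversals of $x$. There is nothing to prove if $x$ is thin or linear. Otherwise the sum is positive and some free letter $t$ is repeated. Let $y$ be the corresponding splitting. By Lemma 1 and induction, $g(d_{t-1}y)$ and $g(d_{t+1}y)$ are thin. Apply (T) to $g(y)$. ∎

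## 3. Filling an open box

Fix a position $k$, with $1\le k\le d$. The *open box* $H\subset Q$ consists of the words in which some position is off, or some position other than $k$ is on. The only linear words outside $H$ are $\iota$ and the $(d-1)$-simplex $\tau$ in which $k$ is on and all other positions are free.

Call a linear word *good* if $k$ is free and no position adjacent to $k$ is on. Thus $\iota$ is good, and all other good words lie in $H$. Call a stratified map out of $H$ or $Q$ *good* if it sends the good words in its domain to thin simplices.

**Proposition 3.** *Let $A$ and $B$ be weak complicial sets.*

(a) *Let $p:A\to B$ be a complicial fibration. If $g:H\to A$ and $b:Q\to B$ are good and $pg=b|_H$, then $g$ extends to a good map $Q\to A$ lifting $b$.*

(b) *Let $d\ge2$. If a good map $g:Q\to A$ sends all linear $(d-1)$-simplices other than $\tau$ to thin simplices, then $g(\tau)$ is thin.*

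*Proof.* Call position $j$ a *defect* of $x$ if

$$x(j)\ge x(i)\quad\text{for some }i>j\text{ with }i\ne k.$$

Let $E$ consist of $H$ and all words with a defect. Simplicial operators preserve defects, and by (2) so does splitting. Hence $E$ is a simplicial subset closed under splitting.

**Step 1: extending the lift from $H$ to $E$.** Let $x\in E\setminus H$ be a nondegenerate $m$-simplex. Let $j$ be its first defect, witnessed by $i$. Since $x\notin H$ and no earlier position is a defect,

$$1\le x(i)\le x(j)\le m,\qquad x(h)<x(i)\ \text{ for all }h<j.\tag{3}$$

In particular, $j$ is the leftmost position of its letter. Call $x$ *tied* if this letter is repeated. In that case let $\hat x$ be the splitting at $j$. It is nondegenerate, lies in $E\setminus H$, has the same defects as $x$, and is untied.

Conversely, suppose $x$ is untied, and write $x(j)=t+1$. By (3) and nondegeneracy, $t\ge1$ and the letter $t$ occurs, but only to the right of $j$. So $x$ is the splitting of the tied word $d_tx$ at its first defect. Thus the nondegenerate simplices of $E\setminus H$ fall into disjoint pairs $(x,\hat x)$.

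Order the tied words by increasing dimension, then by increasing first defect $j$, then by decreasing letter $t=x(j)$, and otherwise arbitrarily. We claim that each facet $z=d_s\hat x$ with $s\ne t$ lies in $H$ or in an earlier pair. Suppose $z\notin H$, and note that $j$ is a defect of $z$.

* If $z$ is untied, its partner has smaller dimension than $x$.
* If $z$ is tied with first defect less than $j$, it precedes $x$.
* If $z$ is tied with first defect $j$, then $d_s$ has merged the letter $t+1$ with another. So $s=t+1$ and $z(j)=t+1$, and again $z$ precedes $x$.

We can therefore extend $g$ over the pairs in order, lifting one $t$-complicial horn for each. If $x$ is thin, Lemma 1 shows that $d_{t-1}\hat x$ and $d_{t+1}\hat x$ are thin, so $g(x)$ is thin by (T). This gives a stratified lift $g:E\to A$.

**Step 2: the remaining simplices.** A word outside $E$ is strictly increasing away from position $k$, and has $x(k)<x(k+1)$ if $k<d$. So the nondegenerate simplices outside $E$ are the following, for $0\le t<k$:

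* the $d$-simplex $\sigma_t$, with the letter $t+1$ at position $k$ and the other letters of $1,\dots,d$ in increasing order elsewhere;
* the $(d-1)$-simplex $\tau_t=d_t\sigma_t$, with the letter $t$ at position $k$ and $1,\dots,d-1$ in increasing order elsewhere.

Here $\sigma_{k-1}=\iota$ and $\tau_0=\tau$. No $\tau_t$ is thin. Apart from $\tau_t$, the only facet of $\sigma_t$ outside $E$ is $d_{t+1}\sigma_t=\tau_{t+1}$, and this occurs only when $t<k-1$.

*Claim: every linearization $z_T$ of a $t$-admissible face $z$ of $\sigma_t$ is good.*

The face $z$ retains the vertices $t$ and $t+1$, between which only coordinate $k$ changes. So $v=z(k)$ is a free letter occurring only at $k$, and $k$ is the $v$th element of $T$.

Let $i$ be adjacent to $k$. If $\sigma_t(i)>\sigma_t(k)$, then $z(i)>v$. At most $v$ elements of $T$ lie to the left of $i$, so $i$ is not on in $z_T$. The only other case is $i=t=k-1$. Then $z$ also retains the vertices $t-1$ and $t$, between which only coordinate $i$ changes, so $i\in T$. This proves the claim.

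**Step 3: conclusion.** For (a), apply Lemma 2 and the claim to $b:Q\to B$ and to $g:E\to A$. They show that $b(\sigma_t)$ is $t$-complicial, and that $g$ sends the proper $t$-admissible faces of $\sigma_t$ to thin simplices. (These faces lie in $E$, and their linearizations lie in $H$.)

For $t=k-1,\dots,0$ in turn, we can thus lift a $t$-complicial horn to define $g$ on $\sigma_t$ and $\tau_t$. Each $g(\sigma_t)$ is thin, including $g(\iota)$, so the resulting map is stratified and good.

For (b), a word with linearization $\tau$ reads $1,\dots,d-1$ away from $k$ and has $x(k)\le k-1$. It is therefore some $\tau_t$. By Lemma 2, all other $(d-1)$-simplices have thin images, and each $g(\sigma_t)$ is $t$-complicial. Applying (T) for $t=k-1,\dots,0$ in turn shows that each $g(\tau_t)$ is thin. ∎

**Example.** For $d=3$ and $k=2$, the main case done by hand in [V2], Step 1 attaches the pairs

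$$(101,201),\ (111,211),\ (212,312),\ (221,321),\ (121,231),\ (122,132).$$

Step 3 then attaches $(112,123)$ and $(102,213)$.

## 4. The nerve and its inner horns

### The nerve

Let $S[n]$ be the homotopy coherent $n$-simplex. Its objects are $0,\dots,n$. The hom $S(r,s)$ is empty for $r>s$ and a point for $r=s$. For $r<s$ it is the lax Gray cube whose positions are labelled $s-1,\dots,r+1$ from left to right, as in [V2]. From now on we name positions by these labels.

Composition at $s$ concatenates two words, with position $s$ inserted between them and off. For $V\subseteq[n]$, the face inclusion $S[V]\to S[n]$ inserts the omitted positions as on. On each hom, an elementary degeneracy relabels positions, deletes an end letter, or replaces two adjacent letters by their maximum. None of these face or degeneracy maps creates a transversal.

An $n$-simplex of $N\mathcal G$ is a simplicial functor $F:S[n]\to\mathcal G$ whose components $F_{rs}:S(r,s)\to\mathcal G(Fr,Fs)$ are stratified. For $n\ge2$, it is thin when $F_{0n}(\iota)$ is thin. An edge $e$ is thin when it has an equivalence inverse $e'$, that is, when thin $2$-simplices exhibit identities as composites of $e,e'$ in both orders.

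In a weak complicial set, the existence of a thin edge $u\to v$ is an equivalence relation on vertices, by (H) and (T) in dimension two. Taking equivalence classes in each hom of $\mathcal G$ gives an ordinary category $h\mathcal G$. A thin $2$-simplex of $N\mathcal G$ is just a thin edge $e_{12}\circ e_{01}\to e_{02}$. So the thin edges of $N\mathcal G$ are exactly those that become invertible in $h\mathcal G$.

This settles the lowest dimensions. Condition (T) for $n=2$ holds because, in a commutative triangle with two invertible sides, the third is invertible. Condition (H) for $n=1$ holds by taking a degenerate edge.

### Maps from horns

An *atom* is a word in some $S(r,s)$, $r<s$, with no off position. Its *support* consists of $r$, $s$ and its free positions. It comes from $S[V]$ exactly when $V$ contains its support. Cutting at the off positions factors every word uniquely into atoms.

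Let $n\ge2$, and let $X$ be $\Delta[n]$ or one of its horns. Let $S[X]\subseteq S[n]$ be the subcategory of words whose atoms are supported on simplices of $X$. A simplicial map $X\to N\mathcal G$ is the same as a simplicial functor $F:S[X]\to\mathcal G$ that is stratified on homs.

Indeed, the map prescribes $F$ on atoms, compatibly with simplicial operators, and unique factorization extends $F$ to all words. The extension is stratified because the atoms of a thin word are thin by (1), and composites of thin simplices are thin.

**Lemma 4.** *Let $x$ be a linear word of positive dimension in $S[X]$. Then $F(x)$ is thin, unless one atom of $x$ contains all its free positions and has support $V$ with $F|_V$ non-thin in $N\mathcal G$.*

*Proof.* An atom missing a free position of $x$ is degenerate, so its image is thin. An atom containing all the free positions is the image of the word $\iota$ of $S[V]$, so its image is thin if $F|_V$ is. Composites of thin simplices are thin. ∎

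### Inner horns

Let $0<k<n$. Apply §3 to $Q=S(0,n)$, distinguishing the position labelled $k$. The atoms missing from $S[\Lambda^k[n]]$ are those with support $[n]$ or $[n]\setminus\{k\}$. So this subcategory differs from $S[n]$ only in having $H$ in place of $Q$. Every composite of two non-identity arrows that lands in $Q$ lies in $H$. Hence filling a horn $F$ means extending $F_{0n}$ from $H$ to $Q$.

If $F$ is a $k$-complicial horn or simplex, then $F_{0n}$ is good. Indeed, in a good word the atom containing $k$ has $k-1,k,k+1$ in its support, so Lemma 4 applies.

Proposition 3(a), with $B$ a point, now fills every inner complicial horn in $N\mathcal G$. The filler is thin because $\iota$ is good. Applied to
$$f:\mathcal G(F0,Fn)\to\mathcal H(fF0,fFn),$$
the same proposition lifts inner complicial horns along $Nf$.

For (T), let $n\ge3$, and let $F$ be $k$-complicial with all facets other than $d_kF$ thin. Let $x\ne\tau$ be a linear $(n-2)$-simplex of $Q$. If one atom contains all its free positions, the support of that atom has $n$ elements and is not $[n]\setminus\{k\}$. So $F(x)$ is thin by Lemma 4. Proposition 3(b) shows that $F(\tau)$ is thin, which says that $d_kF$ is thin.

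We have proved all the inner conditions, and with them the assertion about $Nf$. At this point Verity's proof concludes by quoting [V1, §4]. We give a direct argument instead.

## 5. Outer horns

Write $\Delta[q]^\sharp$ for the simplex with all positive-dimensional simplices thin, and put $J=\Delta[1]^\sharp$. A simplex of $L\times J$ is thin exactly when its projection to $L$ is thin. A *homotopy* is a stratified map $L\times J\to A$. Let $\operatorname{Map}(L,A)$ be the simplicial set whose $q$-simplices are the stratified maps $L\times\Delta[q]^\sharp\to A$.

**Lemma 5.** *Let $A$ be a weak complicial set.*

(a) *Homotopic maps $L\to A$ send the same simplices to thin simplices.*

(b) *For $K\subseteq L$, the restriction $\operatorname{Map}(L,A)\to\operatorname{Map}(K,A)$ is a Kan fibration of Kan complexes.*

*Proof.* For an $m$-simplex $x$ of $L$ and $0\le t\le m+1$, let $x^t$ be the $m$-simplex of $L\times J$ over $x$ with exactly $t$ vertices in $L\times\{0\}$. The usual prism over $x$ consists of $(m+1)$-simplices $P_0,\dots,P_m$, with $d_tP_t=x^t$ and $d_{t+1}P_t=x^{t+1}$.

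Every face of $P_t$ containing the vertices $t,t+1$ has degenerate projection, and so is thin. Thus $P_t$ is both $t$-complicial and $(t+1)$-complicial, and its facets other than these two are thin. For $m\ge1$, condition (T) shows that $x^t$ has thin image if and only if $x^{t+1}$ does. This proves (a).

Any stratified map $K\times J\cup L\times\{\epsilon\}\to A$ extends to $L\times J$. To see this, take the nondegenerate $x\notin K$ in order of dimension, and fill the $P_t$ by (H), starting from the given end. If $x$ is thin, the argument just given makes all images of the $x^t$ thin.

Apply this extension property to the inclusions
$$K\times\Delta[q]^\sharp\cup L\times\partial\Delta[q]^\sharp\subseteq L\times\Delta[q]^\sharp.$$
By (K1), restriction is a Kan fibration. The case of the empty subset shows that both mapping spaces are Kan complexes. ∎

Let $F$ be a $0$-complicial horn of shape $\Lambda^0[n]$ in $N\mathcal G$, with $n\ge2$. Put

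$$A=\mathcal G(F1,Fn),\qquad B=\mathcal G(F0,Fn),\qquad L=S(1,n).$$

Let $K\subset L$ consist of the words with an on or off position.

The edge $e:F0\to F1$ is thin. Precomposition with $e$ and with an inverse $e'$ gives maps $u:A\to B$ and $u':B\to A$. Composing with the thin edges $ee'\to\mathrm{id}$ and $e'e\to\mathrm{id}$ gives homotopies from $u'u$ and $uu'$ to the identities.

As a simplicial set, $S(0,n)=L\times\Delta[1]$, the last factor being position $1$. The atoms missing from $S[\Lambda^0[n]]$ have support $[n]$ or $\{1,\dots,n\}$. So exactly two components of $F$ are incomplete:

$$g=F_{1n}:K\to A,\qquad h=F_{0n}:K\times\Delta[1]\cup L\times\{1\}\to B.$$

They satisfy $h|_{K\times\{0\}}=ug$. A filler consists of stratified extensions $\bar g:L\to A$ and $\bar h:S(0,n)\to B$ with $\bar h|_{L\times\{0\}}=u\bar g$.

**The map $h$ restricts to a homotopy $K\times J\to B$.** Let $w\in K\times\Delta[1]$ have thin projection to $K$. By (1), every transversal of $w$ contains position $1$. In each linearization of $w$, the atom containing that position has $0$ and $1$ in its support. Since $F$ is $0$-complicial, Lemma 4 shows that the linearization has thin image. The subset $K\times\Delta[1]$ is closed under splitting and linearization, so $h(w)$ is thin by Lemma 2.

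**Condition (H).** Consider the square

$$\begin{array}{ccc}
\operatorname{Map}(L,A)&\xrightarrow{\ u\ }&\operatorname{Map}(L,B)\\
\downarrow&&\downarrow\\
\operatorname{Map}(K,A)&\xrightarrow{\ u\ }&\operatorname{Map}(K,B).
\end{array}$$

The vertical maps are Kan fibrations and the horizontal maps are homotopy equivalences. Put $h_1=h|_{L\times\{1\}}$. We have just shown that $h$ gives an edge $\eta:ug\to h_1|_K$ of $\operatorname{Map}(K,B)$. Lift it to an edge $h_0\to h_1$ of $\operatorname{Map}(L,B)$.

By (K2), there are a vertex $\bar g$ over $g$ and an edge $u\bar g\to h_0$ in the fibre over $ug$. Fill the horn $u\bar g\to h_0\to h_1$ over the degenerate triangle $s_0\eta$. Its third edge is a homotopy $\bar h:L\times J\to B$ that starts at $u\bar g$ and extends $h$.

By (1), the identity $S(0,n)\to L\times J$ is stratified, so $(\bar g,\bar h)$ is a filler. It is thin because the word $\iota$ of $S(0,n)$ has degenerate projection to $L$.

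**Condition (T).** Now let $F$ be a $0$-complicial $n$-simplex, with $n\ge3$ and $d_1F$ thin. The argument above, with $L$ in place of $K$, shows that $F_{0n}$ is a homotopy $L\times J\to B$. It runs from $uF_{1n}$ to the longest component of $d_1F$.

Let $\iota$ be the top linear word of $L$. By Lemma 5(a), $uF_{1n}(\iota)$ is thin. Hence $u'uF_{1n}(\iota)$ is thin, and by Lemma 5(a) again so is $F_{1n}(\iota)$. This says that $d_0F$ is thin.

**The case $k=n$.** Take $L=S(0,n-1)$ and $A=\mathcal G(F0,F(n-1))$, and let $u$ be postcomposition with the thin edge $F(n-1)\to Fn$. Now $S(0,n)=\Delta[1]\times L$, the first factor being position $n-1$. An atom in which this position is free has $n-1$ and $n$ in its support. Nothing above depended on which end of the word held the extra position, so the same arguments prove (H) and (T).

Thus $N\mathcal G$ satisfies (H) and (T) for all $n$ and $k$, and the theorem is proved. ∎

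## References

[CKM] T. Campion, K. Kapulkin and Y. Maehara, *A cubical model for $(\infty,n)$-categories*, arXiv:2005.07603.

[CP] J.-M. Cordier and T. Porter, *Vogt's theorem on categories of homotopy coherent diagrams*, Math. Proc. Cambridge Philos. Soc. 100 (1986), 65–90.

[DKM] B. Doherty, K. Kapulkin and Y. Maehara, *Equivalence of cubical and simplicial approaches to $(\infty,n)$-categories*, Adv. Math. 416 (2023); arXiv:2106.09428.

[GJ] P. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.

[GZ] P. Gabriel and M. Zisman, *Calculus of Fractions and Homotopy Theory*, Springer, 1967.

[HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.

[Ker] J. Lurie, *Kerodon*, https://kerodon.net/tag/01YL.

[V1] D. Verity, *Weak complicial sets I. Basic homotopy theory*, Adv. Math. 219 (2008), 1081–1149; arXiv:math/0604414.

[V2] D. Verity, *Weak complicial sets II. Nerves of complicial Gray-categories*, Contemp. Math. 431 (2007), 441–467; arXiv:math/0604416.
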